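\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\sm}{\setminus}

\title{Dual matroids of 2-complexes -- a short proof by coning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin showed that, for simply connected local 2-complexes, embeddability in
3-space is equivalent to the dual matroid being graphic. We give a short proof,
valid over every field. The ambient 3-sphere is read off directly from a graph
representing the dual matroid, by attaching a cone over the faces at each vertex
of that graph.
\end{abstract}

\section{Introduction}

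Whitney characterised the planar graphs as those whose bonds are the cycles of
another graph \cite{Whitney}. For a 2-connected graph, that other graph is a
recipe for the embedding: glue in one disc for each of its vertices, and a
2-sphere appears. We show that the same recipe works one dimension higher, and so
obtain a short proof of the following theorem. Definitions are in
Section~\ref{sec:basics}.

\begin{thm}[Carmesin {\cite[Theorem 1.1]{revisited}}]\label{main}
Let $k$ be a field and let $C$ be a simply connected $k$-local 2-complex. Then
$C$ embeds in 3-space if and only if the $k$-dual matroid of $C$ is graphic. If
so, the dual matroid of $C$ is the same over all fields.
\end{thm}

The proof in \cite{revisited} builds a rotation framework from plane embeddings
of the link graphs, adds parallel faces, proves a parity condition for the
framework, and then applies Skopenkov's thickening theorem \cite{Skopenkov} and
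Perelman's theorem. Two further steps are imported from earlier papers: the
reduction to 2-connected link graphs, and the `only if' implication.

Of these ingredients we cite only Perelman's theorem. Our proof has three parts.
\begin{enumerate}[label=(\arabic*)]
\item Suppose the link graphs are 2-connected, and let $G$ be a graph
representing the dual matroid. For each vertex of $G$, cone off the faces of $C$
at that vertex. At every vertex of $C$ this carries out the planar recipe, so we
get a 3-manifold around $C$. The construction involves no choices, so there are
no cyclic orderings or orientations to be made compatible.
\item If a link graph is not 2-connected, then $C$ is a simplex or splits along a
vertex or an edge. In the latter case we use induction and take a connected sum.
\item The `only if' implication and the independence of the field follow by
counting chambers with Alexander duality.
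\end{enumerate}

\medskip
{\bf Related results.}
For the fields $\Fbb_p$ with $p$ odd, Theorem~\ref{main} first appeared in
\cite{IV}, and the plan of reducing to 2-connected link graphs comes from there.
The vertex case of (2) corresponds to \cite[Lemmas 5.1 and 5.2]{II}. The closest
precursor of (1) is the construction in \cite{II}, where handlebodies are glued
to surfaces traced out by a planar rotation system. It is also observed in
\cite[Example 4.2]{revisited} that, in the setting of (1), the chambers of an
embedding are bounded by surfaces. Here we use these surfaces to produce the
embedding in the first place.

The planar recipe (Lemma~\ref{plane}) is classical; see Lefschetz
\cite{Lefschetz} and Edmonds \cite{Edmonds}. Versions of the `only if'
implication over $\Fbb_2$ are due to Ryt\'i\v{r} \cite{Rytir} and to Bj\"orner
and Goodarzi \cite{BG}. The connection between Alexander duality and matroid
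duality is well known; see for example \cite{KR}. Our proof exhibits $C$, without
subdivision, as a subcomplex of a triangulated 3-sphere. By a theorem of
Adiprasito and Pat\'akov\'a \cite{AP}, this is possible for every complex that
embeds piecewise linearly. For extensions of Theorem~\ref{main} beyond simply
connected complexes, see \cite{IV} and the recent work of Turner \cite{Turner}.

\medskip
Section~\ref{sec:basics} contains the definitions and part (3), and reduces
Theorem~\ref{main} to a statement that mentions no field. Parts (1) and (2) are
carried out in Sections~\ref{sec:cones} and~\ref{sec:split}.
Section~\ref{sec:concl} comments on the use of Perelman's theorem. The standard
facts we need can be found in \cite{Diestel} for graphs, \cite{Oxley} for
matroids and \cite{Hatcher} for topology.

\section{Basics on dual matroids and local duals}\label{sec:basics}

A \emph{2-complex} $C$ is a finite nonempty simplicial complex of dimension at
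most two. Its triangles are its \emph{faces}, and they form the set $F$. Edges
that lie in no face are allowed. An \emph{embedding} is an injective continuous
map, and simply connected spaces are connected. Graphs may have loops and
parallel edges, and a 2-connected graph has at least three vertices. A
\emph{bond} is a minimal nonempty cut. We identify cycles with their edge sets.

For a vertex $v$ of $C$, let $F_v$ be the set of faces containing $v$. The
\emph{link graph} $L(v)$ has the edges of $C$ at $v$ as vertices and has edge set
$F_v$, where the face $uvw$ joins $vu$ to $vw$. It is a simple graph, and
$vw\mapsto w$ identifies it with the usual simplicial link of $v$. We call $C$
\emph{locally 2-connected} if every $L(v)$ is 2-connected.

Given a field $k$, let $Z(C)\subseteq k^F$ be the kernel of the boundary map,
that is, of the signed edge/face incidence matrix. The \emph{$k$-dual matroid} of
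$C$ has ground set $F$, and its circuits are the minimal nonempty supports of
vectors in the row space $Z(C)^\perp$ of that matrix. Equivalently, the rank
$r(A)$ of a set $A\subseteq F$ is the dimension of the projection of $Z(C)$ to
$k^A$. Writing $C-A$ for the complex obtained by removing the open faces in $A$,
we thus have
\begin{equation}\label{rank}
r(A)=\dim Z(C)-\dim Z(C-A).
\end{equation}
The complex $C$ is \emph{$k$-local} if, for every vertex $v$, the circuits of the
$k$-dual matroid contained in $F_v$ are precisely the bonds of $L(v)$.

We use the following theorems from topology.
\begin{enumerate}[label=(T\arabic*)]
\item\label{surf} A closed connected surface $S$ with $\chi(S)=2$, or
equivalently with $H_1(S;\Fbb_2)=0$, is a 2-sphere.
\item\label{lef} (Lefschetz duality) Every compact 3-manifold $N$ satisfies
$H_2(N,\partial N;\Fbb_2)\cong H^1(N;\Fbb_2)$.
\item\label{alex} (Alexander duality) If a 2-complex $K$ is embedded in $\Sbb^3$,
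then $\tilde H_0(\Sbb^3\sm K;k)\cong H^2(K;k)$. That is, $\Sbb^3\sm K$ has
exactly $1+\dim Z(K)$ components.
\item\label{per} (Perelman; see \cite{MT}) Every closed simply connected
3-manifold is homeomorphic to $\Sbb^3$.
\end{enumerate}

\begin{lem}\label{necessity}
If a 2-complex $C$ embeds in $\Sbb^3$, then there is a graph whose cycle matroid
is the $k$-dual matroid of $C$ for every field $k$.
\end{lem}

\begin{proof}
For $A\subseteq F$, let $c(A)$ be the number of components of $\Sbb^3\sm(C-A)$.
By \eqref{rank} and \ref{alex}, over every field we have
\begin{equation}\label{count}
r(A)=c(\emptyset)-c(A).
\end{equation}
Call the components of $\Sbb^3\sm C$ \emph{chambers}. A chamber \emph{touches} a
face if its closure meets the open face. The space $\Sbb^3\sm(C-A)$ is
partitioned into finitely many connected sets: the chambers and the open faces in
$A$. The closure of one of these sets meets another only when a chamber touches a
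face. So $c(A)$ is the number of components of the bipartite graph of touchings
between the chambers and $A$.

In particular, if exactly $t$ chambers touch a face $f$, then \eqref{count} gives
$r(\{f\})=t-1$, whence $t\in\{1,2\}$. So we can define a graph on the set of
chambers in which each face is an edge or loop whose ends are the chambers
touching it. Its spanning subgraph with edge set $A$ has $c(A)$ components. By
\eqref{count}, its cycle matroid has rank function $r$.
\end{proof}

A \emph{local dual} of $C$ is a graph $G$ with edge set $F$ such that, for every
vertex $v$ of $C$, the cycles of $G$ contained in $F_v$ are precisely the bonds
of $L(v)$. The next two sections establish the following.

\begin{thm}\label{sufficiency}
Every simply connected 2-complex with a local dual is a subcomplex of a
triangulated 3-sphere.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{sufficiency} implies Theorem~\ref{main}]
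Suppose that the $k$-dual matroid of $C$ is the cycle matroid of a graph $G$.
Then $k$-locality says that $G$ is a local dual of $C$. So $C$ is a subcomplex of
a triangulated 3-sphere. It misses a point of that sphere, and hence embeds in
3-space. The converse and the statement about other fields are given by
Lemma~\ref{necessity}.
\end{proof}

\section{Constructing the 3-sphere from cones}\label{sec:cones}

Here we settle the locally 2-connected case of Theorem~\ref{sufficiency}. The
planar recipe comes first.

\begin{lem}\label{plane}
Let $L$ be a simple 2-connected graph. Let $H$ be a graph with the same edge set
and no isolated vertices, whose cycles are precisely the bonds of $L$. Then the
edges at each vertex $b$ of $H$ form a cycle $O_b$ of $L$, and attaching a disc
to $L$ along $O_b$ for every $b$ yields a 2-sphere.
\end{lem}

\begin{proof}
The cycle matroid of $L$ is connected and has at least three elements. The same
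then holds for its dual, the cycle matroid of $H$. So $H$ is connected and has no
loop and no cutvertex. Hence, in either graph, the edges at a vertex form a bond,
and thus a cycle of the other graph.

Now attach the discs. Each edge has two ends in $H$, so it lies on two discs. Let
$x$ be a vertex of $L$, and let $Q$ be the cycle of $H$ formed by the edges at
$x$. The discs containing $x$ are those of the vertices $b$ of $Q$, and the
corner of such a disc at $x$ lies between the two edges of $Q$ at $b$. So these
corners close up to a single disc around $x$. Thus we have built a closed
connected surface. The ranks $|V(L)|-1$ and $|V(H)|-1$ of the two cycle matroids
add up to $|E(L)|$. So the surface has Euler characteristic
$|V(L)|-|E(L)|+|V(H)|=2$, and \ref{surf} applies.
\end{proof}

Let $C$ be a 2-complex with a local dual $G$. The edges of $G$ at a vertex $b$
are faces of $C$. Let $S_b$ be the subcomplex of $C$ consisting of these faces
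with their edges and vertices. We obtain the simplicial complex $X(C,G)$ from $C$
by adding, for each vertex $b$ of $G$ and each component $S$ of $S_b$, a cone
over $S$ with a new apex.

\begin{eg}
If $C$ is a triangulated 2-sphere, we can take for $G$ two vertices joined by
$|F|$ parallel edges. Both complexes $S_b$ are equal to $C$, and $X(C,G)$ is the
suspension of $C$.
\end{eg}

\begin{lem}\label{cones}
If $C$ is a simply connected, locally 2-connected 2-complex with a local dual
$G$, then $X=X(C,G)$ is a triangulated 3-sphere.
\end{lem}

\begin{proof}
Given a vertex $v$ of $C$, apply Lemma~\ref{plane} to $L(v)$ and the subgraph $H$
of $G$ formed by the edges in $F_v$ and their ends. The complex $S_b$ contains
$v$ if and only if $b$ is a vertex of $H$, and then the link of $v$ in $S_b$ is
the cycle $O_b$. So the link of $v$ in $X$ consists of $L(v)$ and one cone over
each $O_b$. By Lemma~\ref{plane} it is a 2-sphere.

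As this holds for all $v$, every component of every $S_b$ is a closed surface.
Moreover, $X$ without the apices is a 3-manifold, since it is covered by the open
stars of the vertices of $C$, and these are open 3-balls.

Cut every cone at half its height and discard the part above the cut. What
remains is a compact 3-manifold $N$ that deformation retracts to $C$ and so is
simply connected. Its boundary consists of one copy of the base of each cone.
With coefficients in $\Fbb_2$, the sequence
\[
H_2(N,\partial N)\longrightarrow H_1(\partial N)\longrightarrow H_1(N)
\]
is exact. Its outer terms vanish by \ref{lef} and simple connectedness. So the
bases of the cones are 2-spheres by \ref{surf}. Hence $X$ is obtained from $N$ by
capping off its boundary spheres with 3-balls. It is therefore a closed simply
connected 3-manifold, and \ref{per} applies.
\end{proof}

\section{Splitting along vertices and edges}\label{sec:split}

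We now derive Theorem~\ref{sufficiency} from Lemma~\ref{cones}. A vertex or edge
$\sigma$ \emph{separates} a connected 2-complex $C$ if deleting the one or two
vertices of $\sigma$ disconnects the 1-skeleton of $C$.

\begin{lem}\label{links}
Let $C$ be a simply connected 2-complex with at least four vertices and a local
dual $G$. If no vertex or edge separates $C$, then $C$ is locally 2-connected.
\end{lem}

\begin{proof}
Call a set of edges of $C$ \emph{even} if every face contains an even number of
them. An edge \emph{leaves} a simplex $\sigma$ if exactly one of its ends is in
$\sigma$.

\begin{sublem}\label{even}
Let $\sigma$ be a vertex or an edge, and let $Y$ be a nonempty even set of edges
leaving $\sigma$. Then $Y$ contains all edges leaving $\sigma$.
\end{sublem}

\begin{proof}
Since $H_1(C;\Fbb_2)=0$, every cycle of the 1-skeleton is a sum of face
boundaries, and so has an even number of edges in $Y$. Hence $Y$ is a cut of the
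1-skeleton. The vertices in $\sigma$ span a connected subgraph with no edge in
$Y$, and so do the vertices outside $\sigma$. As $Y$ is nonempty, these two sets
are the sides of the cut.
\end{proof}

Let $v$ be a vertex of $C$. The vertex set of a component of $L(v)$ is an even
set of edges leaving $v$. So $L(v)$ is connected by Sublemma~\ref{even}. If it
had at most two vertices, the neighbours of $v$ would form a vertex or an edge
separating $v$ from the rest of $C$. So $L(v)$ has at least three vertices.

It remains to show that $L(v)-e$ is connected for each edge $e=vw$ of $C$. Let
$K$ be the vertex set of a component of $L(v)-e$, and let $D$ be the set of edges
of $L(v)$ with exactly one end in $K$. The other components of $L(v)-e$ all
attach to $e$, so both sides of the cut $D$ are connected and $D$ is a bond. Thus
$D$ is a cycle of $G$. Every face in $D$ contains $e$, so $D\subseteq F_w$, and
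hence $D$ is also a bond of $L(w)$. Let $K'$ be its side in $L(w)$ that does not
contain $e$.

Now $K$ and $K'$ are disjoint sets of edges leaving $e$. A face contains an odd
number of edges of $K$ if and only if it lies in $D$, and the same is true for
$K'$. So $K\cup K'$ is even. By Sublemma~\ref{even} it contains every edge at $v$
other than $e$. None of these edges is in $K'$, so $K$ is the whole vertex set of
$L(v)-e$.
\end{proof}

\begin{lem}\label{glue}
Let $C_1$ and $C_2$ be 2-complexes whose intersection is a vertex or a closed
edge $\sigma$. If each $C_i$ is a subcomplex of a triangulated 3-sphere $X_i$,
then $C_1\cup C_2$ is a subcomplex of a triangulated 3-sphere.
\end{lem}

\begin{proof}
Pick a tetrahedron $T_i$ of $X_i$ containing $\sigma$. Subdividing $T_i$ into
four tetrahedra at an interior point leaves $C_i$ intact, and lets us exchange
any one vertex of $T_i$ for a new vertex. After at most three such steps, $T_i$
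meets $C_i$ only in $\sigma$. Now remove the interiors of $T_1$ and $T_2$, and
identify their boundaries by a simplicial isomorphism that is the identity on
$\sigma$. The resulting simplicial complex contains $C_1\cup C_2$. It is a
connected sum of two 3-spheres, and hence a 3-sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sufficiency}]
Let $C$ be simply connected with a local dual $G$. We use induction on the number
of vertices of $C$. If there are at most three, then $C$ is a subcomplex of the
boundary of a 4-simplex. Otherwise Lemmas~\ref{links} and~\ref{cones} finish the
proof, unless some vertex or edge $\sigma$ separates $C$. In that case
$C=C_1\cup C_2$ for two subcomplexes that have fewer vertices than $C$ and
intersect in $\sigma$. By induction, Lemma~\ref{glue} and symmetry, it suffices
to show that $C_1$ is simply connected and has a local dual.

Sending all vertices outside $C_1$ to one vertex of $\sigma$ defines a simplicial
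retraction of $C$ onto $C_1$. So $C_1$ is simply connected.

Let $v$ be a vertex of $C_1$. Then $L(v)$ is the union of the link graphs of $v$
in $C_1$ and in $C_2$ (the latter is empty if $v$ is not in $\sigma$), and these
share at most one vertex. Hence the bonds of the link graph in $C_1$ are
precisely the bonds of $L(v)$ that consist of faces of $C_1$. So deleting the
faces of $C_2$ from $G$ gives a local dual of $C_1$.
\end{proof}

By Section~\ref{sec:basics}, this completes the proof of Theorem~\ref{main}.

\section{Concluding Remark}\label{sec:concl}

Perelman's theorem is the only deep result used above, and Lemma~\ref{cones}
implies it. The argument is the one Carmesin gives for his construction in
\cite{II}. Triangulate a closed simply connected 3-manifold $M$, which is
possible by Moise's theorem \cite{Moise}. Its 2-skeleton $C$ is simply connected
and locally 2-connected. Let $G$ be the graph on the tetrahedra in which every
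face joins the two tetrahedra containing it. By plane duality in the vertex
links, $G$ is a local dual of $C$. Each $S_b$ is the boundary of the tetrahedron
$b$, so $X(C,G)$ is a subdivision of $M$. Lemma~\ref{cones} then says that $M$ is
the 3-sphere.

\end{document}
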